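\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Conservation laws with multiple rough fluxes]{A short proof of well-posedness for conservation laws with multiple rough fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gess and Souganidis on the existence, uniqueness and $L^1$-contraction of pathwise entropy solutions to scalar conservation laws with spatially dependent fluxes, driven by a geometric rough path of arbitrary H\"older exponent. Uniqueness is reduced to one pointwise upper bound for the derivative of a mollified monotone function. The same bound identifies the weak limit of the transport-collapse scheme, which gives existence. Apart from basic real analysis, the only input is the regularity of the flow of a rough differential equation.
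\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{eq:scl}
\begin{cases}
du+\dv_x(A(x,u)\circ dz)=0 &\text{in }\R^N\times(0,T),\\
u=u_0 &\text{on }\R^N\times\{0\},
\end{cases}
\end{equation}
with an $N\times M$ matrix of fluxes $A$ and a geometric $\alpha$-H\"older rough path $z$ over $\R^M$. The model signal is a Brownian path together with its L\'evy area, but every $\alpha\in(0,1)$ is allowed.

Lions, Perthame and Souganidis gave a meaning to such equations by testing the kinetic formulation of \cite{LPT94} with functions that are constant along characteristics. They treated $x$-independent fluxes in \cite{LPS13} and a single signal in \cite{LPS14}. In the general case, Gess and Souganidis \cite{GS15} proved that every $u_0\in(L^1\cap L^2)(\R^N)$ gives rise to a solution, and that any two solutions satisfy the $L^1$-contraction inequality. For rough paths of level two there are two later treatments. Hofmanov\'a \cite{H16} extended the method of \cite{GS15} to include a stochastic forcing and obtained solutions from a BGK model. Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT19} replaced the characteristics by rough a priori estimates and a tensorization argument, which need less regularity of the flux.

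Our purpose is to prove the results of \cite{GS15}, for the same notion of solution and under the same assumptions, with much less work. They are contained in Theorems~\ref{thm:unique} and~\ref{thm:exist} below.

The uniqueness proof in \cite{GS15} expands the square of the difference of two kinetic functions. The cross term produces Dirac masses at $\xi=0$, which are cancelled by a separate identity for the absolute values. Three error integrals in doubled variables remain, and these are estimated and summed along partitions that avoid a null set of times. For existence, the path is smoothed and the classical theory is invoked, and a second computation of the same kind shows that the weak limit is a kinetic function.

Here we pull the subgraph of the solution back along the flow and mollify it by an ordinary convolution. The result is still monotone up to a small error, \emph{at every point} and \emph{in the pulled back $\xi$-direction of every nearby time}. This is Lemma~\ref{lem:key}, whose proof takes a few lines. Since the bound is pointwise and the defect measures are nonnegative, each solution can be used directly as a test function for the other, and no Dirac masses or doubled error integrals appear. Since it allows for two different times, it survives mollification in time. The comparison principle then becomes an inequality between distributions on an interval, and its proof needs no exceptional times, time traces or continuity at $t=0$. For existence we use an explicit scheme, which satisfies a discrete form of the definition exactly. Nothing from the theory of deterministic conservation laws is assumed.

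Several ingredients come from earlier work. Two are taken from \cite{GS15}: the gain of a factor $h^\alpha$ when the characteristics are restarted on intervals of length $h$, and the use of the transported velocity variable to bound the defect measure. Lemma~\ref{lem:key} takes the place of the convolution error estimate of that paper, and its proof is a one-sided form of the commutator computation of DiPerna and Lions \cite{DL89}. Uniqueness by regularization of the kinetic equation and generalized solutions go back to Perthame \cite{P02}. The functional $\int f^1(1-f^2)$, which yields the contraction and the identification of weak limits at once, is used as in \cite{DV10,H16,DGHT19}. The transport-collapse scheme is due to Brenier \cite{B84} and Giga and Miyakawa \cite{GM83}. Gess, Perthame and Souganidis \cite{GPS16} adapted it to rough fluxes and proved its convergence, relying on \cite{GS15}. We use it to produce the solution.

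\subsection*{Organization of the paper}
Section~\ref{sec:setting} contains the hypotheses and the definitions. Uniqueness is proved in Section~\ref{sec:unique} and existence in Section~\ref{sec:exist}. The Appendix states the result on rough differential equations that we quote.

\subsection*{Notation and terminology}
Points of $\R^{N+1}$ are written $p=(x,\xi)$, and $D$ is the derivative in $p$. We set $\la f,g\ra:=\int_{\R^{N+1}}fg\,dp$ and, for $v:\R^N\to\R$,
\[
H:=\one_{\{\xi<0\}},\qquad \chi(v):=\one_{\{\xi<v(x)\}}-H .
\]
Thus $\int\chi(v)\,d\xi=v$, $\|\chi(v)\|_1=\|v\|_1$ and $\la\chi(v),\xi\ra=\frac12\|v\|_2^2$. We fix even, smooth probability densities $\rho$ on $\R^{N+1}$ and $\kappa$ on $\R$, supported in the unit balls, and put $\rho_\ve:=\ve^{-N-1}\rho(\cdot/\ve)$ and $\kappa_\delta:=\delta^{-1}\kappa(\cdot/\delta)$. A time subscript denotes evaluation, never a derivative. Constants $C$ depend only on $A$, $z$, $\alpha$, $T$ and $\rho$.

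\section{The characteristics and the notion of solution}\label{sec:setting}

\subsection*{Assumptions}
As in \cite{GS15}, $z$ is a geometric $\alpha$-H\"older rough path on $[0,T]$ with $\alpha\in(0,1)$, and $A\in C^1(\R^{N+1};\R^{N\times M})$. The functions $a^{ij}:=\partial_\xi A^{ij}$ and $b^j:=\sum_i\partial_{x_i}A^{ij}$ satisfy
\begin{equation}\label{eq:ass}
a,b\in\Lip^{\gamma+2}(\R^{N+1})\ \text{ for some }\gamma>1/\alpha,\qquad b(\cdot,0)=0 .
\end{equation}
The space $\Lip^{\gamma+2}$ is meant in the sense of Stein, so that its elements are bounded along with their derivatives.

\subsection*{The characteristics}
The kinetic form of \eqref{eq:scl} reads, formally,
\[
d\chi(u)+\sum_{j=1}^M W_j\cdot D\chi(u)\circ dz^j=\partial_\xi m,\qquad W_j:=(a^{1j},\dots,a^{Nj},-b^j),
\]
with a nonnegative measure $m$. Let $\Phi_{s,t}(p)$ be the position at time $t$ of the solution of $dP=W(P)\circ dz$ which is at $p$ at time $s$. We extend $z$ by a constant to negative times, so that $\Phi_{s,t}$ is defined for all $s,t\le T$, in either order.

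The fields $W_j$ are divergence free and tangent to $\{\xi=0\}$. As explained in the Appendix, it follows that the $\Phi_{s,t}$ are $C^2$-diffeomorphisms with
\begin{gather}
\Phi_{s,t}\circ\Phi_{r,s}=\Phi_{r,t},\qquad \det D\Phi_{s,t}=1,\qquad H\circ\Phi_{s,t}=H,\label{eq:flow1}\\
\|D^k(\Phi_{s,t}-\mathrm{id})\|_\infty\le C\min(|t-s|,T)^\alpha\quad\text{for }k=0,1,2.\label{eq:flow2}
\end{gather}
No other information about $A$ or $z$ will be used.

\subsection*{Pathwise and generalized solutions}
We encode the initial condition by extending solutions as constants to negative times.

\begin{defn}\label{def:sol}
Let $u_0\in L^1(\R^N)$. A \emph{generalized solution} with datum $u_0$ is a measurable $f:\R^{N+1}\times(-\infty,T)\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] $f-H\in L^\infty((-\infty,T);L^1(\R^{N+1}))$, $\partial_\xi f\le0$ in the sense of distributions, and $f_t=\one_{\{\xi<u_0\}}$ for $t<0$.
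\item[(ii)] There is a finite nonnegative measure $m$ on $\R^{N+1}\times[0,T]$ such that, for all $\tau\le T$, $\theta\in C_c^\infty(\R^{N+1})$ and $\vp\in C_c^\infty((-\infty,T))$,
\begin{equation}\label{eq:weak}
\int_{-\infty}^T\vp'(t)\,\la f_t-H,\theta\circ\Phi_{t,\tau}\ra\,dt=\int\vp(t)\,\partial_\xi(\theta\circ\Phi_{t,\tau})(p)\,dm(p,t).
\end{equation}
\end{enumerate}
A function $u\in L^\infty([0,T];L^1(\R^N))$, extended by $u_0$ to $t<0$, is a \emph{pathwise solution} of \eqref{eq:scl} if $f=\one_{\{\xi<u\}}$ is a generalized solution.
\end{defn}

Pathwise solutions are exactly the pathwise rough entropy/kinetic solutions of \cite{GS15}. Indeed, (i) is automatic for $f=\one_{\{\xi<u\}}$, and the negative times contribute the initial term $\vp(0)\la\chi(u_0),\theta\circ\Phi_{0,\tau}\ra$ to \eqref{eq:weak}. The test function $\varrho_{t_0}$ of \cite{GS15} is $\theta\circ\Phi_{t,t_0}$ with $\theta=\varrho^0(\cdot-(y,\eta))$, and $\tau<0$ gives the same test functions as $\tau=0$.

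The identity \eqref{eq:weak} extends to all smooth $\theta$ such that $\theta$ and $D\theta$ are bounded. To see this, apply it to $\theta\,\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin, and let $R\to\infty$ by dominated convergence.

\section{Comparison and uniqueness of pathwise solutions}\label{sec:unique}

\begin{thm}\label{thm:unique}
Let $f^1,f^2$ be generalized solutions with data $u^1_0,u^2_0\in L^1(\R^N)$. Then, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:comp}
F(t):=\int f^1_t(1-f^2_t)\,dp\le\|(u^1_0-u^2_0)^+\|_1 .
\end{equation}
In particular, pathwise solutions $u^1,u^2$ with these data satisfy, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:contr}
\|u^1(t)-u^2(t)\|_1\le\|u^1_0-u^2_0\|_1 .
\end{equation}
\end{thm}

The reason for \eqref{eq:comp} is that transport does not change $F$, so that formally $F'=\int(m^1\partial_\xi f^2+m^2\partial_\xi f^1)\,dp\le0$. To justify this we mollify in coordinates that move with the flow. All that has to be checked is that mollification nearly preserves the sign of $\partial_\xi f^i$.

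\subsection*{A one-sided convolution estimate}
Fix a reference time $\tau$. In the moving coordinates, $\partial_\xi$ becomes the vector field $V_t:=(\partial_\xi\Phi_{t,\tau})\circ\Phi_{\tau,t}$, in the sense that
\begin{equation}\label{eq:chain}
\partial_\xi(\theta\circ\Phi_{t,\tau})=(V_t\cdot D\theta)\circ\Phi_{t,\tau}.
\end{equation}

\begin{lem}\label{lem:key}
Let $f:\R^{N+1}\to[0,1]$ be measurable with $\partial_\xi f\le0$, let $r,s\le T$, and set $g:=f\circ\Phi_{\tau,s}$. Then, everywhere in $\R^{N+1}$,
\[
V_r\cdot D(\rho_\ve*g)\le C\big(|s-\tau|^\alpha+\ve^{-1}|r-s|^\alpha\big).
\]
\end{lem}

\begin{proof}
For $0\le\theta\in C_c^\infty(\R^{N+1})$, a change of variables and \eqref{eq:chain} give
\[
\la g,V_s\cdot D\theta\ra=\la f,\partial_\xi(\theta\circ\Phi_{s,\tau})\ra\ge0 .
\]
We take $\theta=\rho_\ve(p-\cdot)$ and add this nonnegative number to $V_s(p)\cdot D(\rho_\ve*g)(p)$. This gives
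\begin{align*}
V_s(p)\cdot D(\rho_\ve*g)(p)&\le\int g(q)\,\big(V_s(p)-V_s(q)\big)\cdot D\rho_\ve(p-q)\,dq\\
&\le\|DV_s\|_\infty\int|q|\,|D\rho(q)|\,dq ,
\end{align*}
and $\|DV_s\|_\infty\le\|D^2\Phi_{s,\tau}\|_\infty\|D\Phi_{\tau,s}\|_\infty\le C|s-\tau|^\alpha$ by \eqref{eq:flow2}.

It remains to replace $V_s$ by $V_r$. Differentiating $\Phi_{r,\tau}=\Phi_{s,\tau}\circ\Phi_{r,s}$ shows that
\[
V_r-V_s=\big[(D\Phi_{s,\tau})\circ\Phi_{\tau,s}\big]\,\big[(\partial_\xi(\Phi_{r,s}-\mathrm{id}))\circ\Phi_{\tau,r}\big].
\]
Hence $|V_r-V_s|\le C|r-s|^\alpha$ by \eqref{eq:flow2}. Since $|D(\rho_\ve*g)|\le\ve^{-1}\|D\rho\|_1$, the claim follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:unique}}
For $g^1,g^2:\R^{N+1}\to[0,1]$ with $g^i-H\in L^1$, let
\[
Q_\ve(g^1,g^2):=\la g^1-H,\,1-\rho_\ve*g^2\ra-\la g^2-H,\,\rho_\ve*H\ra .
\]
Since $(g^1-H)(1-g^2)-(g^2-H)H=g^1(1-g^2)$, dominated convergence gives
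\begin{equation}\label{eq:Qlim}
\lim_{\ve\to0}Q_\ve(g^1,g^2)=\int g^1(1-g^2)\,dp .
\end{equation}
Since $\rho$ is even, for any other such pair $\tilde g^1,\tilde g^2$ we have
\begin{equation}\label{eq:Qdiff}
Q_\ve(g^1,g^2)-Q_\ve(\tilde g^1,\tilde g^2)=-\la g^1-\tilde g^1,\,\rho_\ve*g^2-1\ra-\la g^2-\tilde g^2,\,\rho_\ve*\tilde g^1\ra .
\end{equation}
Thus $Q_\ve$ is $1$-Lipschitz in each argument for the $L^1$ distance. As $Q_\ve(H,H)=0$, it follows that $|Q_\ve(g^1,g^2)|\le\|g^1-H\|_1+\|g^2-H\|_1$.

Let $m^i$ be the measure associated with $f^i$, and let $\mu$ be the time marginal of $m^1+m^2$. We claim that, on every open interval $I\subset(-\infty,T)$ of length $h$,
\begin{equation}\label{eq:local}
F'\le Ch^\alpha\mu\quad\text{in the sense of distributions.}
\end{equation}

Choose $\tau\in I$ and set
\[
g^i_s:=f^i_s\circ\Phi_{\tau,s},\qquad G^i_t:=\int\kappa_\delta(t-s)\,g^i_s\,ds\quad\text{for }[t-\delta,t+\delta]\subset I .
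\]
By \eqref{eq:flow1}, $F(s)=\int g^1_s(1-g^2_s)\,dp$ and $\|g^i_s-H\|_1=\|f^i_s-H\|_1$. In particular, $t\mapsto G^i_t-H$ is a smooth curve in $L^1$. With $\vp=\kappa_\delta(t-\cdot)$, and in view of \eqref{eq:chain}, equation \eqref{eq:weak} reads
\begin{equation}\label{eq:G}
-\la\partial_tG^i_t,\theta\ra=\int\kappa_\delta(t-r)\,(V_r\cdot D\theta)(\Phi_{r,\tau}(p))\,dm^i(p,r).
\end{equation}
Lemma~\ref{lem:key} applies to $f^i_s$ for a.e.\ $s$. Averaging it in $s$, we get, everywhere in $\R^{N+1}$,
\begin{equation}\label{eq:avg}
V_r\cdot D(\rho_\ve*G^i_t)\le C(h^\alpha+\ve^{-1}\delta^\alpha)\quad\text{whenever }|r-t|\le\delta .
\end{equation}
Using \eqref{eq:Qdiff}, and then \eqref{eq:G}, \eqref{eq:avg} and $m^i\ge0$, we find
\begin{align*}
\frac{d}{dt}Q_\ve(G^1_t,G^2_t)&=-\la\partial_tG^1_t,\,\rho_\ve*G^2_t-1\ra-\la\partial_tG^2_t,\,\rho_\ve*G^1_t\ra\\
&\le C(h^\alpha+\ve^{-1}\delta^\alpha)\,(\kappa_\delta*\mu)(t).
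\end{align*}
As $\delta\to0$, $G^i-g^i\to0$ in $L^1_{\rm loc}(I;L^1)$, and so $Q_\ve(G^1,G^2)\to Q_\ve(g^1,g^2)$ in $L^1_{\rm loc}(I)$. As $\ve\to0$, $Q_\ve(g^1,g^2)\to F$ boundedly and a.e., by \eqref{eq:Qlim}. Taking the limits in this order proves \eqref{eq:local}.

The constant in \eqref{eq:local} does not depend on $I$. By a partition of unity, \eqref{eq:local} therefore holds on all of $(-\infty,T)$, for every $h>0$. Hence $F'\le0$. Since $F(t)=\|(u^1_0-u^2_0)^+\|_1$ for $t<0$, we obtain \eqref{eq:comp}.

For pathwise solutions $F(t)=\|(u^1(t)-u^2(t))^+\|_1$. Exchanging the indices and adding gives \eqref{eq:contr}. \qed

\section{Existence of pathwise solutions}\label{sec:exist}

\begin{thm}\label{thm:exist}
For every $u_0\in(L^1\cap L^2)(\R^N)$, problem \eqref{eq:scl} has a pathwise solution $u\in L^\infty([0,T];L^1(\R^N))$.
\end{thm}

We alternately move the subgraph along the flow and let it collapse vertically to a subgraph. Each collapse creates a nonnegative defect. A bound on the total defect allows us to take a weak limit, and Theorem~\ref{thm:unique} shows that this limit is again a subgraph.

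\subsection*{The transport-collapse scheme}
Let $\Xi_{t,s}$ be the last component of $\Phi_{t,s}$. By \eqref{eq:flow2} we may fix an integer $L\ge1$ such that
\begin{equation}\label{eq:L}
|\Xi_{t,s}-\xi|\le\tfrac12\quad\text{and}\quad\partial_\xi\Xi_{t,s}\ge\tfrac12\qquad\text{whenever }|t-s|\le T/L .
\end{equation}
Given $n\ge1$, let $t_k:=kT/(nL)$ and $v_0:=u_0\one_{\{|x|+|u_0|\le n\}}$. For $k=1,\dots,nL$ define
\[
\tilde\chi_k:=\chi(v_{k-1})\circ\Phi_{t_k,t_{k-1}},\qquad v_k:=\int\tilde\chi_k\,d\xi,\qquad
m_k(x,\xi):=\int_{-\infty}^\xi(\chi(v_k)-\tilde\chi_k)(x,\eta)\,d\eta .
\]
By induction, all these functions are bounded and have bounded support. For $m_k$ this uses that the integrand has integral zero over $\eta\in\R$. Moreover, $\|v_k\|_1\le\|\tilde\chi_k\|_1=\|v_{k-1}\|_1$, so that
\begin{equation}\label{eq:L1}
\|v_k\|_1\le\|u_0\|_1 .
\end{equation}

By \eqref{eq:flow1}, $\tilde\chi_k+H$ takes values in $[0,1]$. Hence $\partial_\xi m_k=\one_{\{\xi<v_k\}}-(\tilde\chi_k+H)$ is nonnegative for $\xi<v_k(x)$ and nonpositive for $\xi>v_k(x)$. As $m_k$ vanishes for large $|\xi|$, it follows that $m_k\ge0$.

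Now let $\psi_t=\theta\circ\Phi_{t,\tau}$ with $\theta\in C^\infty(\R^{N+1})$. Then $\la\tilde\chi_k,\psi_{t_k}\ra=\la\chi(v_{k-1}),\psi_{t_{k-1}}\ra$ by \eqref{eq:flow1}, and an integration by parts in $\xi$ yields
\begin{equation}\label{eq:step}
\la\chi(v_{k-1}),\psi_{t_{k-1}}\ra-\la\chi(v_k),\psi_{t_k}\ra=\la m_k,\partial_\xi\psi_{t_k}\ra .
\end{equation}

\subsection*{The bound on the defect}
Take $\theta=\xi$ and $\tau=t_j$, so that $\psi_t=\Xi_{t,t_j}$, and sum \eqref{eq:step} over $j<k\le j+n$. By \eqref{eq:L} and \eqref{eq:L1},
\[
\tfrac12\sum_{j<k\le j+n}\|m_k\|_1\le\tfrac12\|v_j\|_2^2-\tfrac12\|v_{j+n}\|_2^2+\tfrac12\|u_0\|_1 .
\]
Adding these inequalities for $j=0,n,\dots,(L-1)n$, we see that the nonnegative measure $m^n:=\sum_k m_k\,dp\otimes\delta_{t_k}$ has mass at most $\|u_0\|_2^2+L\|u_0\|_1$, for every $n$.

\subsection*{Proof of Theorem~\ref{thm:exist}}
For $t\in[t_k,t_{k+1})$ set $f^n_t:=\one_{\{\xi<v_k\}}$ and $[t]:=t_k$. For $t<0$ use the same formulas with $k=0$. Let $\tau,\theta,\vp$ be as in Definition~\ref{def:sol} and $\psi_t=\theta\circ\Phi_{t,\tau}$. The jumps of the step function $t\mapsto\la f^n_t-H,\psi_{[t]}\ra$ are given by \eqref{eq:step}, and therefore
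\begin{equation}\label{eq:disc}
\int_{-\infty}^T\vp'(t)\,\la f^n_t-H,\psi_{[t]}\ra\,dt=\int\vp(t)\,\partial_\xi\psi_t(p)\,dm^n(p,t).
\end{equation}

Along a subsequence, $f^n\rightharpoonup f$ weakly-$*$ in $L^\infty$, and $m^n$ converges weakly-$*$ to a finite nonnegative measure $m$ on $\R^{N+1}\times[0,T]$. The inequalities $0\le f\le1$ and $\partial_\xi f\le0$ pass to the limit. So does the bound $\|f_t-H\|_1\le\|u_0\|_1$ for a.e.\ $t$, because $|f-H|=\sgn(\xi)(f-H)$. Since $v_0\to u_0$ in $L^1$, we may take $f_t=\one_{\{\xi<u_0\}}$ for $t<0$.

From $\psi_t=\psi_s\circ\Phi_{t,s}$ and \eqref{eq:flow2} we see that $\psi$ and $\partial_\xi\psi$ are continuous in $(p,t)$ and vanish for $p$ outside a fixed ball, and that $\psi_{[t]}-\psi_t\to0$ uniformly as $n\to\infty$. Hence \eqref{eq:disc} converges to \eqref{eq:weak}, and $f$ is a generalized solution.

Theorem~\ref{thm:unique} with $f^1=f^2=f$ now gives $f(1-f)=0$ a.e. Thus, for a.e.\ $(x,t)$, the function $f(x,\cdot,t)$ is, up to a null set, nonincreasing with values in $\{0,1\}$, and it differs from $H$ by an integrable function. This means that $f=\one_{\{\xi<u\}}$ a.e., with $u:=\int(f-H)\,d\xi$. Finally, $\|u(t)\|_1=\|f_t-H\|_1\le\|u_0\|_1$ for a.e.\ $t$, so $u$ is a pathwise solution. \qed

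\subsection*{Two remarks}
Neither of the following observations was used above.

\begin{rem}
It makes no difference whether $m$ is allowed to charge $\{t=0\}$ in Definition~\ref{def:sol}, because its restriction $\bar m$ to that set always vanishes (compare \cite[Proposition 4.1.7]{P02}). To see this, use \eqref{eq:weak} with $\tau=0$ and $\vp_j(t)=\vp(jt)$, where $\vp(0)=1$ and $\vp$ is nonincreasing on $[0,T)$. The left side equals $\la w_j,\theta\ra$, where
\[
w_j:=\one_{\{\xi<u_0\}}-\int_0^T|\vp_j'(t)|\,f_t\circ\Phi_{0,t}\,dt .
\]
These functions are bounded in $L^1\cap L^\infty$ and satisfy $(u_0-\xi)w_j\ge0$. A weak-$*$ limit point $w\in L^1$ satisfies the same inequality, and $\partial_\xi\bar m=-w$. Being finite, $\bar m$ then has the density $-\int_{-\infty}^\xi w\,d\eta=\int_\xi^\infty w\,d\eta$. The first expression is nonpositive for $\xi<u_0$ and the second for $\xi>u_0$. Hence $\bar m=0$.
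\end{rem}

\begin{rem}
The proofs are unchanged if the power in \eqref{eq:flow2} is replaced by any bounded modulus of continuity. They therefore also apply to a merely continuous $z$ when $M=1$ or when $A$ does not depend on $x$, provided that $a,b\in C^2_b$ and $b(\cdot,0)=0$. In both cases $\Phi_{s,t}$ is the time-one map of the field $\sum_j(z^j_t-z^j_s)W_j$.
\end{rem}

\appendix
\section{The flow of a rough differential equation}

A geometric $\alpha$-H\"older rough path is a limit of lifts of smooth paths in the inhomogeneous $\alpha$-H\"older rough path metric, which we denote by $d_\alpha$. We quote the following standard result; see \cite[Chapter 11]{FV10} and, for the estimate in this form, \cite[Lemma 13]{CDFO13}.

\smallskip
\noindent\emph{Let $\gamma>1/\alpha$ and $W_1,\dots,W_M\in\Lip^{\gamma+2}$. For every geometric $\alpha$-H\"older rough path $y$ on $[0,T]$, the equation $dP=W(P)\circ dy$ has unique solutions, and they form a flow $\Psi^y_t$ of $C^2$-diffeomorphisms. The inverse maps are obtained by reversing $y$ in time. If $y$ and $\tilde y$ have $\alpha$-H\"older norm at most $R$, then, for $k=0,1,2$ and $t\in[0,T]$,}
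\begin{equation}\label{eq:rde}
\|D^k(\Psi^y_t-\Psi^{\tilde y}_t)\|_\infty\le K\,d_\alpha(y,\tilde y)\,t^\alpha ,
\end{equation}
\emph{where $K$ depends only on $R$, $T$, $\alpha$, $\gamma$ and $W$.}
\smallskip

We deduce \eqref{eq:flow1} and \eqref{eq:flow2}. Since $\Phi_{s,t}=\Phi_{s^+,t^+}$, it suffices to consider $s,t\in[0,T]$. The composition rule is the flow property. Next, $\Phi_{s,t}=\Psi^y_{|t-s|}$, where $y$ runs through $z$ from time $s$ to time $t$, forward or backward, and then stops. The H\"older norm of $y$ is at most that of $z$, so \eqref{eq:rde} with a constant path $\tilde y$ gives \eqref{eq:flow2}.

Finally, $\dv W_j=\sum_i\partial_{x_i}\partial_\xi A^{ij}-\partial_\xi\sum_i\partial_{x_i}A^{ij}=0$, and $W_j$ is tangent to $\{\xi=0\}$ by \eqref{eq:ass}. For smooth signals the flow therefore has Jacobian $1$ and maps the closed set $\{\xi\ge0\}$ into itself. By \eqref{eq:rde}, both properties pass to $\Phi_{s,t}$. As they also hold for its inverse $\Phi_{t,s}$, we obtain $H\circ\Phi_{s,t}=H$.

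\end{document}
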